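# Sharp stability for the continuation of an outgoing wave from its far field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the modulus of continuity of the far-field to near-field map for the Helmholtz equation outside a ball, for every dimension, wavenumber and noise level. For an arbitrary obstacle we then identify the region in which stability increases with frequency: it is the complement of the union of the obstacle's chords. We also find the optimal rate at which stability degenerates near a general convex hull. As a consequence, plane waves scattered by star-shaped obstacles enjoy increasing stability up to the boundary of the convex hull.

## 1. Introduction

Let $N\ge2$ and $k>0$. Write $B_r=\{|x|<r\}\subset\mathbb R^N$ and $S_r=\partial B_r$. A function $u$ is *outgoing outside* a compact set $\Sigma$ if it solves $(\Delta+k^2)u=0$ in $\mathbb R^N\setminus\Sigma$ and satisfies the Sommerfeld condition. Its far field is defined by
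$$u(r\theta)=r^{-(N-1)/2}e^{ikr}\big(u_\infty(\theta)+O(1/r)\big).$$
Norms are $L^2$ norms unless indicated otherwise, and a subscript gives the domain. For $r>R$ put
$$\omega=\sup\big\{\|u\|_{S_r}:\ \|u_\infty\|\le\varepsilon,\ \|u\|_{S_R}\le M\big\},$$
where $u$ is outgoing outside some compact subset of $B_R$. Throughout, $L=\log(M/\varepsilon)$.

### Known results

For fixed $k$, upper bounds on $\omega$ go back to Isakov [11] and Bushuyev [5]; see also Blåsten–Liu [3]. Isakov [12] obtained bounds that improve polynomially with $k$. The strongest frequency-explicit bounds I know are those of Rondi and Sini [15].

* Their main result, Theorem 4.2, gives $\omega\le CM\exp(-c_\alpha k^{\alpha/(1+\alpha)}L^{1/(1+\alpha)})$ for $\alpha>0$ and $k_0\le k\le c'_\alpha L$.
* Their Proposition 4.3 gives $\omega\le C(\varepsilon+Me^{-ck})$ for all large $k$, provided $r/R$ exceeds a constant that is at least $3e$.
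* Their Theorem 5.8 bounds the $L^1$ difference of the fields of two star-shaped obstacles up to their joint convex hull. For $N=2$ and large $k$ the bound has order $k\varepsilon+k^2(k+\log(k/\varepsilon))^{-1/16}$. It grows with $k$, and the authors state that they cannot prove increasing stability there.

For the related Cauchy problem, convexity gives estimates with good dependence on $k$ [10, 4, 8], while without convexity the constants can grow exponentially [2]. Sharp results on the different problem of recovering a Herglotz density are in [13].

### The exact answer for spheres

Set
$$w_\nu(z)=\tfrac{\pi z}{2}|H^{(1)}_\nu(z)|^2,\qquad \nu_j=j+\tfrac{N-2}2,\qquad X_j=w_{\nu_j}(kR),\qquad Y_j=w_{\nu_j}(kr)$$
for $j\ge0$, and $X_{-1}=Y_{-1}=0$. We shall see that $X_j$ increases strictly to infinity.

**Theorem 1.** Let $k,\varepsilon,M>0$ and $r>R>0$. Choose $j\ge-1$ with $X_j\le M^2/\varepsilon^2<X_{j+1}$. Then
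$$\omega^2=\varepsilon^2Y_j+(M^2-\varepsilon^2X_j)\frac{Y_{j+1}-Y_j}{X_{j+1}-X_j}.$$
One wave, a sum of at most two multipoles, is extremal for all $r>R$ simultaneously.

Let $F(t)=t\operatorname{arccosh}t-\sqrt{t^2-1}$ for $t\ge1$, and $F(t)=0$ for $t\le1$.

**Theorem 2.** Let $kR\ge1$, $\varepsilon\le M$ and $1<\lambda_0\le r/R\le\lambda_1$. Define $\rho\ge R$ by $kR\,F(\rho/R)=L$. Then
$$\omega\asymp\varepsilon\, e^{krF(\rho/r)}\Big(\big|1-\tfrac r\rho\big|+(kr)^{-2/3}\Big)^{-1/4},\tag{1}$$
with upper and lower constants depending only on $N,\lambda_0,\lambda_1$.

In particular, fix any $r>R$, let $k\to\infty$, and allow $\varepsilon$ and $M$ to vary. Then uniform Lipschitz stability, $\omega=O(\varepsilon)$, holds **if and only if** $\limsup L/(kR)<F(r/R)$.

### Arbitrary scatterers

After scaling, assume
$$\begin{gathered}\emptyset\ne\Sigma\subset\overline{B_1}\text{ is compact},\qquad k\ge1,\qquad u\text{ is outgoing outside }\Sigma,\\ \|u\|_{B_2\setminus\Sigma}\le M,\qquad \|u_\infty\|\le\varepsilon,\qquad 0<\varepsilon\le M/e.\end{gathered}\tag{H}$$
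Unless stated otherwise, positive constants $c,C$ now depend only on $N$. Define the *chord hull* $\widehat\Sigma$, the set $E_d$ and the rate $\kappa$ by
$$\widehat\Sigma=\bigcup_{a,b\in\Sigma}[a,b],\qquad E_d=\{x\in B_4:\operatorname{dist}(x,\widehat\Sigma)\ge d\},\qquad \kappa=\sqrt{kL}+\frac{L}{\log(2+L/k)}.$$
The chord hull can be much smaller than the convex hull, even for star-shaped obstacles. A thin tripod in $\mathbb R^3$ is an example.

**Theorem 3.** Under (H), for $0<d\le1$,
$$\|u\|_{E_d}\le C\big(\varepsilon+Me^{-ckd^2}\big).\tag{2}$$

The next result also covers the layer where (2) gives no information.

**Theorem 4.** Assume (H) with $\Sigma=K$ convex. If $0<d\le1$ and $\operatorname{dist}(x,K)\ge d$, then
$$|u(x)|\le C(k/d)^{N+1}\big(\varepsilon+Me^{-cd\kappa}\big).\tag{3}$$
Moreover, for $1\le p<2$,
$$\|u\|_{L^p(B_4\setminus K)}\le C\varepsilon+CM\Big(\frac{\log(2+\kappa)}{\kappa}\Big)^{\frac1p-\frac12}.\tag{4}$$

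**Corollary 5.** Let $N\in\{2,3\}$ and $k\ge1$. Let $\Sigma_1,\Sigma_2\subset\overline{B_1}$ be sound-soft obstacles that are radial subgraphs of positive Lipschitz functions, and let $K$ be the convex hull of their union. Let $u_1,u_2$ be the total fields for one incident plane wave. Suppose the scattered far fields differ by at most $\varepsilon\le1/e$ in $L^2$. Then (4) holds for $u_1-u_2$ with an absolute constant $M$. In particular,
$$\|u_1-u_2\|_{L^1(B_4\setminus K)}\le C\varepsilon+C\,\frac{\log^{1/2}\big(2+k\log(1/\varepsilon)\big)}{\big(k\log(1/\varepsilon)\big)^{1/4}}.$$

This is the increasing stability missing from [15, Theorem 5.8], in the same norm and for a larger class of obstacles.

**Theorem 6 (sharpness).**

(a) Let $\Sigma\subset\overline{B_1}$ be the closure of its interior. Let $O$ be a bounded open set that is disjoint from $\Sigma$ and meets $\widehat\Sigma$. For all large $k$ there is a wave $u$, outgoing outside $\Sigma$, with
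$$\|u\|_{B_2\setminus\Sigma}\le C,\qquad\|u_\infty\|\le e^{-ck},\qquad\|u\|_O\ge c.$$
Here $c,C$ depend on $\Sigma$ and $O$.

(b) Let $K=\overline{B_1}\cap\{x_N\le0\}$, $k\ge1$ and $L\ge C\log(2k)$. There is a wave satisfying (H) with $\Sigma=K$, $M=1$, $\varepsilon=e^{-L}$, such that
$$|u(de_N)|\ge cL^{-1/2}e^{-Cd\kappa}\qquad\text{for }0<d\le cL/\kappa.$$

Part (a) shows that the region in Theorem 3 cannot be enlarged. Part (b) shows that the exponent in (3) is optimal up to a constant factor. The same follows for (2); see the end of Section 6.

These lower bounds concern general outgoing waves. I do not claim that the rate in Corollary 5 is optimal, and I do not treat the recovery of the obstacle itself.

## 2. Proof of Theorem 1

Let $b_j$ be the norm of the component of $u_\infty$ in the spherical harmonics of degree $j$. Separation of variables [15, §2] gives
$$\|u_\infty\|^2=\sum_{j\ge0} b_j^2,\qquad\|u\|_{S_s}^2=\sum_{j\ge0}b_j^2\,w_{\nu_j}(ks)\quad(s\ge R).\tag{5}$$
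Every finite nonnegative sequence $(b_j)$ is realized by a sum of multipoles.

Applying Jensen's inequality to such sums is standard in regularization theory [9]. The point is to establish the required concavity, which we do by a monotone likelihood ratio argument.

**Lemma 7.** The function $\nu\mapsto w_\nu(z)$ has positive derivative on $(0,\infty)$ and tends to infinity. For $0<z<z'$, both
$$\frac{w_\nu(z')}{w_\nu(z)}\qquad\text{and}\qquad\frac{\partial_\nu w_\nu(z')}{\partial_\nu w_\nu(z)}$$
are nonincreasing in $\nu>0$.

*Proof.* Nicholson's formula [16, §13.73] reads
$$w_\nu(z)=\frac{4z}\pi\int_0^\infty K_0(2z\sinh t)\cosh(2\nu t)\,dt,$$
where $K_0>0$ is the Macdonald function. This gives the first assertion.

Next, $K_0(e^y)=\frac12\int_{\mathbb R}\exp\big(-\frac12(e^{y+s}+e^{y-s})\big)ds$, and the integrand is log-concave in $(y,s)$. Marginals of log-concave functions are log-concave (Prékopa's theorem), so $\log K_0(e^y)$ is concave. Hence the bounded positive function
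$$h(t)=\frac{z'K_0(2z'\sinh t)}{zK_0(2z\sinh t)}$$
is nonincreasing.

Each ratio in the lemma is the mean $\mathbb E_\nu h$ for the probability measure proportional to $K_0(2z\sinh t)a_\nu(t)\,dt$. Here $a_\nu=\cosh2\nu t$ for the first ratio and $a_\nu=t\sinh2\nu t$ for the second. For $\mu>\nu$ the quotient $g=a_\mu/a_\nu$ increases in $t$, because $x\tanh x$ and $x\coth x$ increase on $(0,\infty)$. Chebyshev's integral inequality gives
$$\mathbb E_\mu h=\mathbb E_\nu(hg)/\mathbb E_\nu g\le\mathbb E_\nu h.\qquad\square$$

Let $P$ be the increasing piecewise linear function through the points $(X_j,Y_j)$, $j\ge-1$. By Cauchy's mean value theorem, its slope on $[X_j,X_{j+1}]$, $j\ge0$, is a value of the second ratio in Lemma 7 at a point of $(\nu_j,\nu_{j+1})$. These slopes are therefore nonincreasing. The slope on $[0,X_0]$ is at least the next one, because $Y_0/X_0\ge Y_1/X_1$. Thus $P$ is concave.

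Put $p_i=b_i^2/\varepsilon^2$ for $i\ge0$, and $p_{-1}=1-\sum_{i\ge0}p_i\ge0$. By (5) and Jensen's inequality,
$$\|u\|_{S_r}^2=\varepsilon^2\sum_i p_iP(X_i)\le\varepsilon^2P\Big(\sum_i p_iX_i\Big)\le\varepsilon^2P(M^2/\varepsilon^2).$$
Equality holds for the probability vector supported on $\{j,j+1\}$ with $\sum p_iX_i=M^2/\varepsilon^2$. This vector does not depend on $r$. $\square$

## 3. Proof of Theorem 2

We use the uniform estimate
$$w_\nu(z)\asymp\frac{z\,e^{2zF(\nu/z)}}{D(\nu,z)},\qquad D(\nu,z)=|\nu^2-z^2|^{1/2}+z^{2/3}\qquad(\nu\ge0,\ z\ge1).\tag{6}$$
For large $z$ this combines the three cases of [15, Theorem 3.9]. For bounded $z$ it follows from [15, Corollary 3.8] and continuity.

Put $z=kR$, $\lambda=r/R$ and $b=\rho/R$, so that $e^{zF(b)}=M/\varepsilon$. Let $Q(\nu)=w_\nu(\lambda z)/w_\nu(z)$. Splitting (5) at order $\nu$ and using Lemma 7 gives the first inequality below. Testing with one multipole gives the second:
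$$\omega^2\le Q(\nu)\big(\varepsilon^2w_\nu(z)+M^2\big),\qquad\omega^2\ge Q(\nu_j)\min\{\varepsilon^2w_{\nu_j}(z),M^2\}.\tag{7}$$

Moreover, $Q(\nu')\asymp Q(\nu)$ when $|\nu-\nu'|\le N+1$. Indeed, such a shift changes each factor $D$ in (6) by a bounded ratio. Also, since $\log_+t\le F'(t)\le\log2+\log_+t$, the $\nu$-derivative of $zF(\nu/z)-\lambda zF(\nu/(\lambda z))$ lies in $[0,\log2\lambda]$.

Suppose first that $b\ge b_0:=(1+\lambda_0)/2$. Then $D(bz,z)\asymp bz$, so $\varepsilon^2w_{bz}(z)\asymp M^2/b$. Choose $\nu_j\in[bz+1,bz+N+1]$. Convexity of $F$ gives $zF(\nu_j/z)\ge L+\log b$, whence $\varepsilon^2w_{\nu_j}(z)\gtrsim M^2$. Now (7), with $\nu=bz$, and (6) give
$$\omega^2\asymp M^2Q(bz)\asymp\varepsilon^2e^{2\lambda zF(b/\lambda)}\frac{bz}{D(bz,\lambda z)}.$$
Considering $b\le2\lambda$ and $b>2\lambda$ separately shows that $D(bz,\lambda z)/(bz)\asymp|1-\lambda/b|^{1/2}+z^{-1/3}$. This proves (1) in this case.

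If $1\le b<b_0$, the right side of (1) is comparable to $\varepsilon$. Increasing $M$ until $b=b_0$ shows that $\omega\lesssim\varepsilon$. Taking $j=0$ in (7) shows that $\omega\gtrsim\varepsilon$, since $w_{\nu_0}\asymp1$ on $[1,\infty)$. $\square$

**Lemma 8.** Under (H),
$$\|u\|_{S_r}\le CM\quad(r\ge2),\qquad\|u\|_{S_r}\le C\big(\varepsilon+Me^{-c(k+\kappa)}\big)\quad(r\ge4).$$

*Proof.* Choose $R\in(1,2)$ with $\|u\|_{S_R}\le M$. For $r\ge s\ge R$, Lemma 7, (5) and (6) give
$$\|u\|^2_{S_r}\le\frac{w_0(kr)}{w_0(ks)}\|u\|^2_{S_s}\le C\|u\|^2_{S_s}.$$
This proves the first bound and reduces the second to $r=4$.

Apply Theorem 2 with $\lambda\in[2,4]$. If $b\le3/2$, then $\omega\lesssim\varepsilon$. Otherwise
$$F(b)-\lambda F(b/\lambda)=\int_1^\lambda(b^2/t^2-1)_+^{1/2}dt\ge cb,$$
so $\omega\lesssim Mz^{1/6}e^{-czb}\lesssim Me^{-czb/2}$. Finally, $zb\ge k$ and $L\le zb\log(2b)$. These imply $zb\gtrsim k+L/\log(2+L/k)\gtrsim k+\kappa$. $\square$

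## 4. Proof of Theorem 3

We decompose $u$ into wave packets, as in [7], and move each packet out to $|x|>4$ along a half-line that misses $\Sigma$. The underlying ray condition is in the spirit of geometric control [1].

Put $a=d/(10N)$. We may assume $ka^2\ge1$, since otherwise (2) follows from the first bound of Lemma 8. Let $U=u\mathbf 1_{B_{46}\setminus\Sigma}$ and $W=u\mathbf 1_{B_{46}\setminus B_4}$. By Lemma 8,
$$\|U\|\le CM,\qquad\|W\|\le C(\varepsilon+Me^{-ck}).\tag{8}$$

**Windows.** The function
$$G_t(x)=(k/\pi)^{N/4}(1+2ikt)^{-N/2}\exp\Big(-\frac{k|x|^2}{2(1+2ikt)}\Big)$$
solves $(i\partial_t+\Delta)G_t=0$ and has norm one. Take $\chi\in C_c^\infty(B_a)$ with $0\le\chi\le1$, $\chi=1$ on $B_{a/2}$, $|\nabla\chi|\le C/a$ and $|\Delta\chi|\le C/a^2$. Set
$$\psi_t=\chi G_t,\qquad q_t=(i\partial_t+\Delta)\psi_t=2\nabla\chi\cdot\nabla G_t+G_t\Delta\chi,\qquad T=10/k.$$
For $|t|\le T$ we have $|G_t|\le k^{N/4}e^{-ck|x|^2}$ and $|q_t|\le Ck|G_t|\mathbf 1_{|x|\ge a/2}$. Hence
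$$\|\psi_0\|\ge c,\qquad\|\psi_t\|\le1,\qquad\|q_t\|+\|G_0\nabla\chi\|\le Cke^{-cka^2}.\tag{9}$$

Define
$$V_\phi f(y,\xi)=(2\pi)^{-N/2}\int f(x)\overline{\phi(x-y)}e^{-ix\cdot\xi}dx.$$
Plancherel's theorem gives, for any measurable $\Omega\subset\mathbb R^N$,
$$\|V_\phi f\|^2_{\Omega\times\mathbb R^N}=\int_\Omega\int|f(x)|^2|\phi(x-y)|^2dx\,dy\le\|\phi\|^2\|f\|^2.\tag{10}$$
Take $\Omega=\{y:\operatorname{dist}(y,E_d)<a\}$ and put $I=\|V_{\psi_0}U\|_{\Omega\times\mathbb R^N}$. By (9) and (10), $\|u\|_{E_d}\le CI$. Every $y\in\Omega$ satisfies $|y|<5$ and $\operatorname{dist}(y,\widehat\Sigma)>a$.

**Step 1: frequencies outside $\Lambda=\{k/2\le|\xi|\le2k\}$.** For $y\in\Omega$ and $\psi=\psi_0(\cdot-y)$,
$$(\Delta+k^2)(U\psi)=2\operatorname{div}(U\nabla\psi)-U\Delta\psi.$$
Outside $\Lambda$ we have $|k^2-|\xi|^2|\ge\frac34\max(k,|\xi|)^2$. Taking Fourier transforms, we obtain there
$$|V_{\psi_0}U|\le\frac8{3k}|V_{\nabla\psi_0}U|+\frac4{3k^2}|V_{\Delta\psi_0}U|.$$
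Now $|\nabla\psi_0|\le ka\psi_0+|G_0\nabla\chi|$ and $|\Delta\psi_0|\le Nk^2a^2\psi_0+|q_0|$. So (9) and (10) give
$$\|V_{\psi_0}U\|_{\Omega\times\Lambda^c}\le\big(\tfrac83a+\tfrac43Na^2\big)I+CMe^{-cka^2}.$$
The coefficient of $I$ is less than $1/2$. Therefore
$$I\le2\|V_{\psi_0}U\|_{\Omega\times\Lambda}+CMe^{-cka^2}.\tag{11}$$

**Step 2: transport.** Let $Z_\pm$ be the set of $(y,\xi)\in\Omega\times\Lambda$ for which the half-line $\{y\pm t\xi:t\ge0\}$ has distance greater than $a$ from $\Sigma$. If both half-lines came within $a$ of $\Sigma$, then $y$ would lie within $a$ of a chord. Thus $Z_+\cup Z_-=\Omega\times\Lambda$.

For $(y,\xi)\in Z_\pm$ put
$$\varphi_t(x)=e^{ix\cdot\xi+it(k^2-|\xi|^2)}\psi_t(x-y-2t\xi).$$
Direct differentiation gives
$$(i\partial_t+\Delta+k^2)\varphi_t=e^{ix\cdot\xi+it(k^2-|\xi|^2)}q_t(x-y-2t\xi).$$
For $0\le\pm t\le T$, the support of $\varphi_t$ lies in $B_{46}\setminus\Sigma$, so $\langle U,(\Delta+k^2)\varphi_t\rangle=0$. At $t=\pm T$ the support lies outside $B_4$, since $10\le2T|\xi|\le40$. Integrating $\frac d{dt}\langle U,\varphi_t\rangle$ yields
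$$|V_{\psi_0}U(y,\xi)|\le|V_{\psi_{\pm T}}W(y\pm2T\xi,\xi)|+\int_0^T|V_{q_{\pm t}}U(y\pm2t\xi,\xi)|\,dt.$$
The maps $(y,\xi)\mapsto(y+2t\xi,\xi)$ preserve measure. Minkowski's inequality and (8)–(10) give
$$\|V_{\psi_0}U\|_{\Omega\times\Lambda}\le2\|W\|+\|U\|\int_{-T}^T\|q_t\|\,dt\le C\big(\varepsilon+Me^{-cka^2}\big).$$
Together with (11), this proves (2). $\square$

## 5. Proofs of Theorem 4 and Corollary 5

Let $\Phi$ be the outgoing fundamental solution of $-(\Delta+k^2)$, and write $\hat f(\eta)=\int f(y)e^{-iy\cdot\eta}dy$. We use two classical facts. For compactly supported $f$, the far field of $\Phi*f$ has modulus $C_Nk^{(N-3)/2}|\hat f(k\theta)|$. Also, for $t\ne0$, Weyl's formula states that
$$\Phi(x',t)=(2\pi)^{1-N}\int_{\mathbb R^{N-1}}\frac{i}{2\gamma}e^{ix'\cdot\xi+i|t|\gamma}d\xi.\tag{12}$$
Here $\gamma=\sqrt{k^2-|\xi|^2}$ for $|\xi|<k$, and $\gamma=i\tau$ with $\tau=\sqrt{|\xi|^2-k^2}$ for $|\xi|>k$.

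**Step 1: smallness at a distance $\delta$.** We find $\delta>0$ and $\eta\in[\varepsilon,M]$ such that
$$|u(x)|\le Ck^{N/2}\eta\ \text{ whenever }\operatorname{dist}(x,K)\ge\delta,\qquad\delta^{-1}\log(M/\eta)\ge c\kappa.\tag{13}$$
We use the interior estimate $|u(x)|\le Ck^{N/2}\|u\|_{x+B_{1/k}}$. Fix a large $A=A(N)\ge2$.

* If $A^2L\le k$, take $\delta=A\sqrt{L/k}$ and $\eta=\varepsilon$. Then $1/k\le\delta/2$, and the first bound follows from Theorem 3 at distance $\delta/2$ and Lemma 8. The second holds because $\kappa\le3\sqrt{kL}$.
* If $A^2L>k$, then $\kappa\le(A+2)L$. Take $\delta=6$ and $\eta=Me^{-c\kappa}$ with $c$ small, and use Lemma 8.

If $d\ge\delta$, we are in the first case and (3) follows. Assume now that $d<\delta$.

**Step 2: the evanescent part.** As in [10], we separate propagating and evanescent tangential frequencies. By convexity, after a rigid motion we have $K\subset\{x_N\le-d/2\}$ and $x=(0,d/2)$. This does not change $\|u_\infty\|$.

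Choose a smooth $\zeta$ that vanishes near $K$, equals one at distance at least $d/4$ from $K$, and satisfies $|\nabla\zeta|\le C/d$ and $|\Delta\zeta|\le C/d^2$. Then $\zeta u=\Phi*f$, where
$$f=u\Delta\zeta-2\operatorname{div}(u\nabla\zeta),\qquad\operatorname{supp}f\subset\{x_N\le-d/4\}.$$
By (12), for $t\ge0$,
$$u(0,t)=(2\pi)^{1-N}\int\frac i{2\gamma}e^{it\gamma}\hat f(\xi,\gamma)\,d\xi=g_0(t)+g(t),$$
where $g_0$ is the integral over $|\xi|<k$ and $g$ is the integral over $|\xi|>k$.

Writing $(\xi,\gamma)=k\theta$ gives $d\xi/\gamma=k^{N-2}d\theta$. Hence $|g_0(t)|\le Ck^{(N-1)/2}\varepsilon$ for real $t$.

For $|\xi|>k$, integration by parts gives $|\hat f(\xi,i\tau)|\le CMd^{-2}|\xi|e^{-\tau d/4}$. So $g$ is holomorphic on a neighbourhood of $\{\operatorname{Re}t\ge0\}$. On this half-plane,
$$|g(t)|\le CMd^{-2}\int_0^\infty(k^2+\tau^2)^{(N-2)/2}e^{-\tau d/4}d\tau\le CHM,\qquad H:=(k/d)^{N+1}.$$
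By (13), also $|g(t)|\le CH\eta$ for real $t\ge\delta$.

The map $s\mapsto\delta\sin s$ sends the strip $0\le\operatorname{Re}s\le\pi/2$ into $\{\operatorname{Re}t\ge0\}$, and sends its right edge into $[\delta,\infty)$. Apply the three-lines theorem to $g(\delta\sin s)$ at $s=\arcsin(d/(2\delta))\ge d/(2\delta)$. This gives
$$|g(d/2)|\le CHM(\eta/M)^{d/(\pi\delta)}\le CHMe^{-cd\kappa},$$
which proves (3).

**Step 3: proof of (4).** Put $m=3N+4$ and $d=A_1\log(2+\kappa)/\kappa$, with $A_1=A_1(N)\ge4m$ large. If $d>1$, then (4) follows from $\|u\|_{B_4\setminus K}\le CM$. Assume $d\le1$.

Since $K$ is convex, the layer $\{0<\operatorname{dist}(\cdot,K)<d\}$ has volume at most $Cd$. By Hölder's inequality it contributes at most $CMd^{1/p-1/2}$ to (4). It therefore suffices to prove
$$\|u\|_{E_d}\le C(\varepsilon+M/\kappa).\tag{14}$$

If $L\ge m\log(2+\kappa)$, then (14) follows from (3), because $k\le\kappa^2$ and $1/d\le\kappa$ give $(k/d)^{N+1}\le\kappa^{m-1}$.

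Otherwise $L<md\kappa/A_1\le\kappa/4$. Since $\kappa\le\sqrt{kL}+2L$, we get $\kappa^2\le4kL\le4mk\log(2+\kappa)$. Hence $kd^2\ge A_1^2\log(2+\kappa)/(4m)$, and (14) follows from (2). $\square$

**Proof of Corollary 5.** We use the Morawetz-type estimate of Chandler-Wilde and Monk [6]. Suppose $v$ is locally $H^1$ in the exterior of a star-shaped obstacle in $\overline{B_1}$, vanishes on its boundary, satisfies the radiation condition, and $(\Delta+k^2)v=f\in L^2$ is supported in $B_2$. Then, for $k\ge1$, the $L^2$ norm of $v$ in $B_2$ is at most $Ck^{-1}\|f\|$, with $C$ independent of the obstacle.

Let $u^i$ be the incident wave. Fix $\chi\in C_c^\infty(B_2)$ equal to one near $\overline{B_1}$, and take $v=u_j-(1-\chi)u^i$. Then $\|f\|\le Ck$, so $\|u_j\|_{B_2\setminus\Sigma_j}\le C$. Thus $u_1-u_2$ satisfies (H) with $\Sigma=K$ and an absolute $M\ge1$. Apply (4). The last assertion follows because $\kappa\ge\sqrt{k\log(1/\varepsilon)}$ and $\log(2+\kappa)/\kappa$ is decreasing. $\square$

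## 6. Proof of Theorem 6

**(a)** We construct a Gaussian beam (compare [14]) that is emitted and absorbed inside $\Sigma$. The set $O$ meets a segment whose endpoints are interior points of $\Sigma$. Choose coordinates $(x_1,x')$ in which this segment is $[0,\ell e_1]$; the symbol $B_2$ still denotes the original ball. Put
$$p_s(x)=k^{(N+1)/4}e^{ikx_1}(1+is)^{-N/2}\exp\Big(-\frac{k|x-se_1|^2}{2(1+is)}\Big),\qquad v=\int_0^\ell p_s\,ds.$$
Then $(\Delta+k^2)p_s=-2ik\,\partial_sp_s$, so $(\Delta+k^2)v=2ik(p_0-p_\ell)$.

We have $|v|\le Ck^{(N-1)/4}e^{-ck|x'|^2}$, hence $\|v\|_{B_2}\le C$. For $0<x_1<\ell$, the substitution $s=x_1+\sigma/\sqrt k$ and dominated convergence give, as $k\to\infty$,
$$k^{-(N-1)/4}e^{-ikx_1}v(x_1,y/\sqrt k)\to\sqrt{2\pi}\,(1+ix_1)^{(1-N)/2}\exp\Big(-\frac{|y|^2}{2(1+ix_1)}\Big).$$
By Fatou's lemma, $\|v\|_{O\cap B_2}\ge c$ for large $k$.

Fix $\chi\in C_c^\infty(\mathbb R^N)$ equal to one on $B_2$. Set
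$$f=\mathbf 1_{\mathbb R^N\setminus\Sigma}\,(\Delta+k^2)(\chi v),\qquad u=\chi v+\Phi*f.$$
Then $u$ is outgoing outside $\Sigma$. The functions $p_0,p_\ell$ are exponentially small outside $\Sigma$, and $v,\nabla v$ are exponentially small on $\operatorname{supp}\nabla\chi$. So $\|f\|_{L^\infty}\le Ce^{-ck}$. Consequently $\Phi*f$ is exponentially small in $L^2(B_2)$, and so is its far field. Since $\chi v$ has zero far field, (a) follows.

**(b)** Let $n$ be the least positive integer with $n\log(2+n/k)\ge L$. Minimality gives $n\log(2+n/k)\le CL$. Also $\log(2+L/k)\le2\log(2+n/k)$. Hence
$$n\le CL/\log(2+L/k),\qquad\sqrt{kn}+n\le C\kappa.$$
Let $h=N^{-1/2}$ and $\operatorname{sinc}s=(\sin s)/s$. For $\xi\in\mathbb R^{N-1}$ define
$$\Psi(\xi)=\operatorname{sinc}^{2n}\Big(\frac{h(\xi_1-k)}{2n}-\pi\Big)\prod_{i=2}^{N-1}\operatorname{sinc}^2\frac{h\xi_i}2,$$
and set
$$v(x',t)=\operatorname{sign}(t)\int\Psi(\xi)e^{ix'\cdot\xi+i|t|\gamma}d\xi.$$
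The inverse Fourier transform of $\Psi$ is supported in $[-h,h]^{N-1}$. By (12), $v$ is a double-layer potential on $[-h,h]^{N-1}\times\{0\}\subset K$. So it is outgoing outside $K$, and $|v_\infty(\theta)|\le Ck^{(N-1)/2}\Psi(k\theta')$, where $\theta=(\theta',\theta_N)$. Plancherel's theorem on horizontal hyperplanes gives
$$\|v\|_{B_2}\le C\|\Psi\|\le C\sqrt n\le C_1\sqrt L,\qquad C_1\ge1.$$

For $|\xi|\le k$, put $s=h(k-\xi_1)/(2n)\in[0,k/n]$. Then
$$|\operatorname{sinc}(s+\pi)|\le\min(1,k/n)/\pi\le(2+n/k)^{-1}.$$
Thus $\Psi\le e^{-2L}$ there. Since $L\ge C\log(2k)$, both $\|v_\infty\|$ and $\int_{|\xi|\le k}\Psi$ are at most $e^{-L}$.

On the unit cube centred at $(k+2\pi n/h,0,\dots,0)$ we have $\Psi\ge c$, $|\xi|>k$ and $\tau\le C\kappa$. As $\Psi\ge0$ everywhere,
$$\operatorname{Re}v(0,d)\ge ce^{-Cd\kappa}-e^{-L}\ge\tfrac c2e^{-Cd\kappa}\qquad\text{if }Cd\kappa\le L/2.$$
Take $u=v/(C_1\sqrt L)$. $\square$

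**Optimality of the exponent in (2).** Let $A$ be large and suppose $\log(2k)\le kd^2\le k/A$. Apply (b) with $L=Akd^2$. Then $\kappa\le3\sqrt A\,kd$, so the lower bound holds at $2de_N$. The interior estimate at that point gives
$$\|u\|_{E_d}\ge ck^{-(N+1)/2}e^{-C\sqrt A\,kd^2}\ge ce^{-C'\sqrt A\,kd^2},$$
whereas $M=1$ and $\varepsilon=e^{-Akd^2}$. Letting $k\to\infty$ shows that (2) fails if $c$ is replaced by a sufficiently large constant $A$.
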